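\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\TVD}{\Delta_{\mathrm{TV}}}
\newcommand{\deq}{\mathrel{:=}}
\newcommand{\Sparsify}{\textnormal{\textsf{Sparsify}}}

\title{On Approximating Total Variation Distance by Greedy Merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total variation distance (TV distance) between two product distributions over $[q]^n$ is hard to compute exactly, but Feng, Liu and Liu (2024) proved that it has a deterministic fully polynomial-time approximation scheme (FPTAS). We give a short and elementary proof of their theorem. The proof also removes a logarithmic factor: relative error $\varepsilon$ is reached in time $O\bigl(\frac{qn^2}{\varepsilon}\log q\bigr)$, and the algorithm is strongly polynomial.

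The proof has two ingredients:
1) Outcomes sorted by likelihood ratio are merged greedily into blocks, each carrying a small share of the $L_1$ distance.
2) A likelihood ratio test splits at most one block, and merging the other blocks causes no error.

The same argument applies to Markov chains.
\end{abstract}

\section{Introduction}

The \emph{total variation distance} (TV distance) measures how well a single sample can tell two distributions apart. If $\dP$ and $\dQ$ are distributions on a finite set $\Omega$, it equals
\[
  \TVD(\dP,\dQ) \deq \frac12\sum_{x\in\Omega}|\dP(x)-\dQ(x)|\,.
\]

Two product distributions over $[q]^n$ are specified by $2qn$ numbers, while this sum has $q^n$ terms. Bhattacharyya, Gayen, Meel, Myrisiotis, Pavan and Vinodchandran~\cite{BGM23} showed that evaluating it exactly is $\#\mathbf{P}$-complete, and approximated it in special cases. For arbitrary product distributions, Feng, Guo, Jerrum and Wang~\cite{FGJW23} found a randomized algorithm with relative error $\varepsilon$. Feng, Liu and Liu~\cite{FLL24} then found a deterministic one. Their main theorem provides an estimate between $(1-\varepsilon)\TVD(\dP,\dQ)$ and $\TVD(\dP,\dQ)$ in time $O\bigl(\frac{qn^2}{\varepsilon}\log q\log\frac{n}{\varepsilon\TVD(\dP,\dQ)}\bigr)$.

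This paper shows that changing one subroutine of their algorithm leads to a much shorter proof. It gives the same guarantee, without the last factor in the running time.

\begin{quote}
\textbf{Theorem~\ref{thm:product}} (Product distributions)
\itshape
For product distributions $\dP,\dQ$ over $[q]^n$ and $0<\varepsilon<1$, a number $\widehat\Delta$ with $(1-\varepsilon)\TVD(\dP,\dQ)\le\widehat\Delta\le\TVD(\dP,\dQ)$ can be computed deterministically in time $O\bigl(\frac{qn^2}{\varepsilon}\log q\bigr)$.
\end{quote}

The distributions are given by their marginals, and $q\ge2$. For $\varepsilon\ge1$ one can output $0$. As in the bound of~\cite{FLL24}, arithmetic operations and comparisons have unit cost. On rational inputs, all intermediate numbers have polynomial bit length (Section~\ref{sec:product}).

The second theorem of~\cite{FLL24} concerns the distributions of whole trajectories of two Markov chains. Our proof covers it too, and saves the same factor.

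\begin{quote}
\textbf{Theorem~\ref{thm:markov}} (Markov chains)
\itshape
For $n$-step Markov chains $\dP,\dQ$ with state space $[q]$ and $0<\varepsilon<1$, a number $\widehat\Delta$ with $(1-\varepsilon)\TVD(\dP,\dQ)\le\widehat\Delta\le\TVD(\dP,\dQ)$ can be computed deterministically in time $O\bigl(\frac{q^2n^2}{\varepsilon}\log q\bigr)$.
\end{quote}

\subsection{Technical Overview}

We keep the outer loop of~\cite{FLL24}. The coordinates are read one at a time, and the prefixes read so far are grouped into a few events $C$. For each event we store only the pair $(a,b)=(\dP(C),\dQ(C))$, and the pairs are sorted by the likelihood ratio $a/b$. A new coordinate splits every pair into $q$ pairs. The list is then \emph{sparsified}: blocks of consecutive pairs are replaced by their sums.

The difference lies in the choice of blocks. In~\cite{FLL24}, a block consists of the ratios in a narrow interval, and the errors of all blocks are added up. To obtain a relative error, the intervals shrink geometrically as they approach $1$ from either side. They must stop shrinking somewhere. This causes an additive error, which in turn calls for a lower bound on $\TVD(\dP,\dQ)$ computed in advance.

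Our observation is that the errors of different blocks do not add up. Fix the values of the unread coordinates, and let $s$ and $t$ be their probabilities under $\dP$ and $\dQ$. The optimal test asks only whether $sa\le tb$. Along a sorted list the answer changes at most once, so \emph{at most one block causes any error}. That error is at most $\min(s,t)$ times the \emph{weight} $\sum|a-b|$ of the block.

Hence the blocks need only be light, however wide a range of ratios they cover. We cut the list greedily into $O(1/\delta)$ blocks, each of which is a single pair or has at most a $\delta$ fraction of the total weight. The total weight is at most $2\TVD(\dP,\dQ)$, so the error is relative from the start, and $\delta=\varepsilon/(2n)$ suffices.

\subsection{Related Works and Open Problems}

The original analysis~\cite{FLL24} rests on a new metric between likelihood ratio distributions. The simplest earlier proof that we know is due to Bhattacharyya, Feng and Srivastava~\cite[Section~3]{BFS25}. They analyze the same algorithm through an \emph{extension distance}, which compares two ratios after both are multiplied by an independent third one. Their proof retains the two families of geometric intervals, the additive error term and the preliminary lower bound. Ours needs none of these, and uses no distance between ratios. The telescoping sum in Section~\ref{sec:product}, and the bound on intermediate distances by coarsening, follow their proof and the hybrid argument of~\cite{FLL24}. The $q$-way merge in the running time analysis is from~\cite{FLL24}. Our contribution is the sparsification rule and its analysis (Lemma~\ref{lem:sparsify}).

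Fu~\cite{Fu26} and Bhattacharyya, Cormode, Fu and Meel~\cite{BCFM26} use Lewis weights to handle mixtures of product distributions. Storing vectors of probabilities, and treating each suffix as a query on them, is also their point of view. The existence of a strongly polynomial deterministic algorithm for product distributions was left open in~\cite{BFS25}. Fu removed the dependence on $\TVD(\dP,\dQ)$, using $\widetilde O(qn(n/\varepsilon)^4)$ operations in an extended real-arithmetic model and without bounding bit lengths. Theorem~\ref{thm:product} uses fewer operations, all on rationals of polynomial length.

The ingredients of our rule have precedents in other areas. Tal and Vardy~\cite{TV13} merge symbols of adjacent likelihood ratios to construct polar codes. Grouping consecutive states of a monotone branching program is used for halfspaces and knapsack counting~\cite{MZ10,GKM10}. That a threshold splits only one of many equally heavy blocks is the principle behind equi-depth histograms~\cite{PC84}.

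Anand, Benford and Guo~\cite{ABG26} gave a linear-time randomized algorithm for product distributions. We do not know whether a deterministic algorithm can match it.

\section{Notations}

We write $[n]\deq\{1,\dots,n\}$, and let $a/0\deq\infty$ for $a>0$. A set $C\subseteq[q]^k$ is identified with the event that the first $k$ coordinates form a string in $C$. The set $[q]^0$ consists of the empty string, and an empty product equals $1$.

We abbreviate $\TVD(\dP,\dQ)$ to $\Delta$. Since $|a-b|=a+b-2\min(a,b)$,
\begin{equation}\label{eq:tv}
  \Delta = 1-\sum_{x\in\Omega}\min\bigl(\dP(x),\dQ(x)\bigr)\,.
\end{equation}

\section{Likelihoods as a List}

\begin{definition}[List]
A \emph{list} $L$ is a finite sequence of pairs $(a,b)$ of non-negative numbers. The pair $(0,0)$ is discarded whenever it arises. The list is \emph{sorted} if the ratio $a/b\in[0,\infty]$ is non-decreasing along it. Its \emph{weight}, and its \emph{overlap} at $s,t\ge0$, are
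\[
  w(L)\deq\sum_{(a,b)\in L}|a-b|\,,
  \qquad
  M_L(s,t)\deq\sum_{(a,b)\in L}\min(sa,tb)\,,
\]
where repeated pairs are counted with multiplicity.
\end{definition}

\begin{proposition}\label{prop:weight}
If $L$ consists of the pairs $(\dP(C),\dQ(C))$ for a family of disjoint events $C$, then $w(L)\le2\Delta$.
\end{proposition}

\begin{proof}
$\sum_C|\dP(C)-\dQ(C)|\le\sum_C\sum_{x\in C}|\dP(x)-\dQ(x)|\le2\Delta$.
\end{proof}

\section{Sparsify the List}

\begin{lemma}[Sparsification]\label{lem:sparsify}
Let $L$ be a sorted list and $\delta>0$. In linear time, Algorithm~\ref{alg:sparsify} computes a sorted list $\tilde L$ of at most $2/\delta+1$ pairs such that, for all $s,t\ge0$,
\[
  0\le M_{\tilde L}(s,t)-M_L(s,t)\le\min(s,t)\cdot\delta\,w(L)\,.
\]
\end{lemma}

\begin{algorithm}[ht]
\caption{$\Sparsify(L,\delta)$}\label{alg:sparsify}
\KwIn{a sorted list $L$ and $\delta>0$}
Scan $L$ from left to right, cutting it into blocks. The first pair starts a block. Each later pair joins the current block if the weight of that block would then be at most $\delta\,w(L)$, and starts a new block otherwise\;
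\Return the list $\tilde L$ obtained by replacing each block with the sum of its pairs\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
Any two adjacent blocks together weigh more than $\delta\,w(L)$, so there are at most $2/\delta+1$ blocks. The ratio of the sum of a block lies between the first and last ratios in the block, so $\tilde L$ is sorted. Two passes over $L$ suffice, the first to compute $w(L)$.

Fix $s,t\ge0$ and let $\mu\deq\min(s,t)$. A block $B$ with sum $(\alpha,\beta)$ satisfies
\[
  \mu\sum_{(a,b)\in B}\min(a,b)
  \;\le\;\sum_{(a,b)\in B}\min(sa,tb)
  \;\le\;\min(s\alpha,t\beta)
  \;\le\;\mu\sum_{(a,b)\in B}\max(a,b)\,.
\]
The two middle terms are the contributions of $B$ to $M_L(s,t)$ and to $M_{\tilde L}(s,t)$. The two outer terms differ by $\mu\,w(B)$. So merging $B$ increases the overlap by an amount in $[0,\mu\,w(B)]$.

The increase is zero if $sa\le tb$ throughout $B$, or if $sa>tb$ throughout $B$. The pairs with $sa\le tb$ form a prefix of $L$: they are all the pairs if $s=0$, and those with $a/b\le t/s$ otherwise. Hence at most one block has a non-zero increase. This block contains at least two pairs, so its weight is at most $\delta\,w(L)$.
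\end{proof}

\section{Estimate TV Distance for Product Distributions}\label{sec:product}

Let $\dP$ and $\dQ$ have marginals $\dP_1,\dots,\dP_n$ and $\dQ_1,\dots,\dQ_n$. Write $\dP_{>k}$ and $\dQ_{>k}$ for the distributions of the last $n-k$ coordinates.

\begin{theorem}\label{thm:product}
For product distributions $\dP,\dQ$ over $[q]^n$ and $0<\varepsilon<1$, Algorithm~\ref{alg:product} returns $\widehat\Delta$ with $(1-\varepsilon)\TVD(\dP,\dQ)\le\widehat\Delta\le\TVD(\dP,\dQ)$ in time $O\bigl(\frac{qn^2}{\varepsilon}\log q\bigr)$.
\end{theorem}

\begin{algorithm}[ht]
\caption{Greedy merging for product distributions}\label{alg:product}
\KwIn{the marginals of $\dP$ and $\dQ$, and $\varepsilon\in(0,1)$}
$L_0\gets$ the list with the single pair $(1,1)$\;
\For{$k$ from $1$ to $n$}{
  $L'_k\gets$ the sorted list of all $\bigl(a\,\dP_k(x),\,b\,\dQ_k(x)\bigr)$ with $x\in[q]$ and $(a,b)\in L_{k-1}$\;
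  $L_k\gets\Sparsify\bigl(L'_k,\frac{\varepsilon}{2n}\bigr)$\;
}
\Return $\widehat\Delta=1-M_{L_n}(1,1)$\;
\end{algorithm}

\begin{claim}\label{claim:weight}
$w(L'_k)\le2\Delta$ for every $k\in[n]$.
\end{claim}

\begin{proof}
By induction, each of $L'_k$ and $L_k$ consists of the pairs $(\dP(C),\dQ(C))$ for a family of disjoint sets $C\subseteq[q]^k$. Indeed, $L_0$ corresponds to $[q]^0$, forming $L'_k$ replaces each $C$ by the sets $C\times\{x\}$, and sparsification takes unions. Now apply Proposition~\ref{prop:weight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
For $0\le k\le n$, let
\[
  H_k\deq1-\sum_{y\in[q]^{n-k}}M_{L_k}\bigl(\dP_{>k}(y),\dQ_{>k}(y)\bigr)\,.
\]
Then $H_n=\widehat\Delta$, and $H_0=\Delta$ by~\eqref{eq:tv}. Since $M_{L'_k}(s,t)=\sum_xM_{L_{k-1}}(\dP_k(x)s,\dQ_k(x)t)$, replacing $L_k$ by $L'_k$ in the formula for $H_k$ gives $H_{k-1}$. Apply Lemma~\ref{lem:sparsify} to each $y$, and then Claim~\ref{claim:weight}:
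\[
  0\le H_{k-1}-H_k\le\sum_{y}\dP_{>k}(y)\cdot\frac{\varepsilon}{2n}\,w(L'_k)\le\frac{\varepsilon}{n}\,\Delta\,.
\]
Summing over $k\in[n]$ gives $0\le\Delta-\widehat\Delta\le\varepsilon\Delta$.

For the running time, every $L_k$ has at most $N\deq4n/\varepsilon+1$ pairs. Multiplying all pairs of a sorted list coordinatewise by $(\dP_k(x),\dQ_k(x))$ keeps it sorted. (If a factor is zero, all surviving ratios are equal.) So $L'_k$ is obtained by a $q$-way merge of sorted lists, in time $O(qN\log q)$, and sparsifying it takes time $O(qN)$. There are $n$ rounds.
\end{proof}

\paragraph{Bit length.}
Suppose the input is rational, and let $D_k$ be the product of the denominators in $\dP_k$ and $\dQ_k$. The entries and weights in round $k$ lie in $[0,2]$ and can be stored over the common denominator $D_1\cdots D_k$, whose bit length is at most the input size. Ratios are compared by cross-multiplication, and weights are compared with $\frac{\varepsilon}{2n}w(L'_k)$. So all numbers have polynomial length, while the bound on the number of operations depends only on $n$, $q$ and $\varepsilon$. The algorithm is therefore strongly polynomial in the sense asked for in~\cite{BFS25}.

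\section{Estimate TV Distance for Markov Chains}

An $n$-step Markov chain $\dP$ is given by an initial distribution $\dP_1$ and kernels $\dP_{k|k-1}$ for $2\le k\le n$. Put $x_0\deq1$ and $\dP_{1|0}(\cdot|x)\deq\dP_1$ for all $x$, so that
\[
  \dP(x_1,\dots,x_n)=\prod_{k=1}^n\dP_{k|k-1}(x_k|x_{k-1})\,.
\]
Let $\dP_{>k}(y|z)$ be the product of the last $n-k$ factors when $x_k=z$ and $(x_{k+1},\dots,x_n)=y$. For each $z$, these numbers sum to $1$ over $y$. The same notation is used for $\dQ$. The algorithm now keeps one list for each current state.

\begin{theorem}\label{thm:markov}
For $n$-step Markov chains $\dP,\dQ$ with state space $[q]$ and $0<\varepsilon<1$, Algorithm~\ref{alg:markov} returns $\widehat\Delta$ with $(1-\varepsilon)\TVD(\dP,\dQ)\le\widehat\Delta\le\TVD(\dP,\dQ)$ in time $O\bigl(\frac{q^2n^2}{\varepsilon}\log q\bigr)$.
\end{theorem}

\begin{algorithm}[ht]
\caption{Greedy merging for Markov chains}\label{alg:markov}
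\KwIn{the initial distributions and kernels of $\dP$ and $\dQ$, and $\varepsilon\in(0,1)$}
$L_{0,1}\gets$ the list with the single pair $(1,1)$, and $L_{0,z}\gets$ the empty list for $z\ne1$\;
\For{$k$ from $1$ to $n$}{
  \For{$z$ in $[q]$}{
    $L'_{k,z}\gets$ the sorted list of all $\bigl(a\,\dP_{k|k-1}(z|x),\,b\,\dQ_{k|k-1}(z|x)\bigr)$ with $x\in[q]$ and $(a,b)\in L_{k-1,x}$\;
    $L_{k,z}\gets\Sparsify\bigl(L'_{k,z},\frac{\varepsilon}{2n}\bigr)$\;
  }
}
\Return $\widehat\Delta=1-\sum_zM_{L_{n,z}}(1,1)$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
If all strings of $C\subseteq[q]^{k-1}$ have $x_{k-1}=x$, then $\dP(C\times\{z\})=\dP(C)\,\dP_{k|k-1}(z|x)$, and likewise for $\dQ$. So, by the induction in Claim~\ref{claim:weight}, each of $L'_{k,z}$ and $L_{k,z}$ consists of the pairs $(\dP(C),\dQ(C))$ for disjoint sets $C\subseteq[q]^k$ of strings ending in $z$. Sets belonging to different states $z$ are disjoint as well. Proposition~\ref{prop:weight} thus gives $\sum_zw(L'_{k,z})\le2\Delta$.

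For $0\le k\le n$, let
\[
  H_k\deq1-\sum_{z\in[q]}\;\sum_{y\in[q]^{n-k}}M_{L_{k,z}}\bigl(\dP_{>k}(y|z),\dQ_{>k}(y|z)\bigr)\,.
\]
Again $H_0=\Delta$ and $H_n=\widehat\Delta$. We have $\dP_{>k-1}((z,y)|x)=\dP_{k|k-1}(z|x)\,\dP_{>k}(y|z)$, and likewise for $\dQ$. So replacing every $L_{k,z}$ by $L'_{k,z}$ turns $H_k$ into $H_{k-1}$. By Lemma~\ref{lem:sparsify},
\[
  0\le H_{k-1}-H_k\le\sum_z\sum_y\dP_{>k}(y|z)\cdot\frac{\varepsilon}{2n}\,w(L'_{k,z})\le\frac{\varepsilon}{n}\,\Delta\,,
\]
and summing over $k$ gives $0\le\Delta-\widehat\Delta\le\varepsilon\Delta$.

Each of the $nq$ iterations performs a $q$-way merge of sorted lists of length $O(n/\varepsilon)$ and sparsifies the result, in time $O\bigl(\frac{qn}{\varepsilon}\log q\bigr)$.
\end{proof}

\end{document}
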